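\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cone}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Counting square-tiled Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of square-tiled surfaces with prescribed cone angles on every closed non-orientable surface. Suppose that there are $k$ cross-caps and $n$ cone points, and set $d=k+n-2$. If some cone angle is an odd multiple of $\pi$, the number of surfaces with at most $N$ squares is asymptotic to a constant times $N^d(\log N)^k$. Otherwise it is asymptotic to a constant times $N^{d+1}$. In the first case we compute the constant by a recursion that removes one cross-cap at a time. When all angles are odd multiples of $\pi$, the result is a product formula extending the genus zero formula of Athreya, Eskin, and Zorich. As an application, we find the limiting law of the M\"obius strips of a random square-tiled surface.
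\end{abstract}

\maketitle

\section{Introduction}

\subsection{Square-tiled surfaces, signatures, and growth}
Fix integers $k\ge0$ and $n\ge1$. A \emph{signature} is a tuple $m=(m_1,\dots,m_n)$ of integers $m_i\ge-1$ with sum $2k-4$. Throughout, we write
\begin{equation}
	d\coloneqq k+n-2,
	\qquad
	p\coloneqq\#\{i : m_i\text{ is odd}\}.
\end{equation}
A \emph{square-tiled surface} is a closed connected surface obtained from finitely many unit squares by gluing their sides in pairs, horizontal to horizontal and vertical to vertical. Each pair may be glued by either of the two isometries, so the surface need not be orientable. A vertex has \emph{order} $j$ if its total angle is $(j+2)\pi$.

A surface \emph{of signature $m$} has $n$ distinct labelled vertices of orders $m_1,\dots,m_n$, and all its other vertices have order $0$. Its Euler characteristic is $2-k$. For $k\ge1$ we require it to be non-orientable, so that it is a Klein surface with $k$ cross-caps and no boundary. For $k=0$ it is a sphere. Isomorphisms are isometries preserving the squares, the horizontal direction, and the labels; on the sphere they may reverse the orientation. We study the count
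\begin{equation}
	\Sq_m(N)\coloneqq\sum_X\frac1{|\Aut(X)|},
\end{equation}
where $X$ runs over the isomorphism classes of surfaces of signature $m$ with at most $N$ squares. The first theorem gives its asymptotics for every signature.

\begin{introthm}[Asymptotic count]\label{thm:growth}
	Let $k\ge1$ and $N\to\infty$.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item If $p>0$, then
		\begin{equation}\label{eq:odd}
			\Sq_m(N)\sim C(m)\,\frac{N^d}{d!}\,\frac{(\log N)^k}{k!},
		\end{equation}
		where $C(m)$ is a positive rational multiple of $\pi^{p-2}$.
		\item If $p=0$, then
		\begin{equation}\label{eq:even}
			\Sq_m(N)\sim C(m)\,\frac{N^{d+1}}{(d+1)!},
		\end{equation}
		where $C(m)>0$ is the sum of the convergent series \eqref{eq:C:even}.
	\end{enumerate}
\end{introthm}

For oriented surfaces, the corresponding count grows like a pure power of $N$, and its coefficient is the Masur--Veech volume of a stratum of differentials, up to normalisation. These volumes are finite \cite{Mas82,Vee82}. They were computed by counting square-tiled surfaces in the work of Zorich \cite{Zor02} and Eskin--Okounkov \cite{EO01,EO06}; see also \cite{DGZZ21}. For non-orientable surfaces, Gendulphe \cite{Gen17} proved that the moduli space of unit area quadratic differentials has infinite volume, so the volume no longer gives the asymptotics.

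The closest enumerative work is that of Fesler and Zograf \cite{FZ25}. They use zonal polynomials to count square-tiled translation surfaces with a fixed-point-free anti-holomorphic involution, and obtain divisor-sum formulas in two strata. To make the problem tractable, they forbid invariant cylinders in one direction. Their surfaces are orientation covers of surfaces with $p=0$, and invariant cylinders are the lifts of M\"obius strips. We impose no such restriction; indeed, M\"obius strips produce the logarithms in \eqref{eq:odd}. To our knowledge, the order of growth of $\Sq_m$ was not known beyond small cases that reduce to divisor sums.

\subsection{Cross-cap recursion}
For $p>0$ the constants can be computed. Formula \eqref{eq:odd} also holds for $k=0$, and we use it to define $C(m)$ in that case. Set $u(j)\coloneqq j!!/(j+1)!!$, with $(-1)!!=0!!=1$.

\begin{introthm}[Cross-cap recursion]\label{thm:rec}
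	Let $p>0$. If $k\ge1$, no entry of $m$ is zero, and $m\ne(-1,-1)$, then
	\begin{equation}\label{eq:rec}
		C(m_1,\dots,m_n)=\sum_{i\,:\,m_i\ge1}m_i\,C(m_1,\dots,m_i-2,\dots,m_n).
	\end{equation}
	The constants are symmetric in the $m_i$. They are determined by \eqref{eq:rec}, the relation
	\begin{equation}\label{eq:mark}
		C(m_1,\dots,m_n,0)=d\,C(m_1,\dots,m_n),
	\end{equation}
	and the initial conditions
	\begin{equation}\label{eq:init}
		C(-1,-1)=\frac12,
		\qquad
		C(m)=2^{1-p}\,\pi^{p-2}\,(n-3)!\prod_{i=1}^n u(m_i)\quad\text{for }k=0.
	\end{equation}
	In particular, if all the $m_i$ are odd, then
	\begin{equation}\label{eq:closed}
		C(m)=2^{k-n}\,\pi^{n-2}\,
		\frac{(n-2)!\,(k-2+\frac n2)!}{(\frac n2-1)!}\prod_{i=1}^n u(m_i),
	\end{equation}
	and if exactly two of them are odd, then
	\begin{equation}\label{eq:closed:two}
		C(m)=2^{k-2}\,(d-1)!\prod_{m_i\textup{ odd}}u(m_i)\prod_{m_i\textup{ even}}\frac2{m_i+2}.
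	\end{equation}
\end{introthm}

The value at $k=0$ is the formula conjectured by Kontsevich and proved by Athreya, Eskin, and Zorich \cite{AEZ16}, which we use as an input. Table~\ref{tab:values} lists some of the other values.

\begin{table}[ht]
	\centering
	\begin{tabular}{cccc@{\qquad\qquad}cccc}
		\toprule
		$k$ & $m$ & $d$ & $C(m)$ & $k$ & $m$ & $d$ & $C(m)$\\
		\midrule
		$1$ & $(-1,-1)$ & $1$ & $1/2$ & $3$ & $(1,1)$ & $3$ & $1$\\
		$1$ & $(1,-1,-1,-1)$ & $3$ & $\pi^2/8$ & $3$ & $(3,-1)$ & $3$ & $3/2$\\
		$2$ & $(1,-1)$ & $2$ & $1/2$ & $4$ & $(2,1,1)$ & $5$ & $12$\\
		$2$ & $(2,-1,-1)$ & $3$ & $1$ & $4$ & $(1,1,1,1)$ & $6$ & $3\pi^2$\\
		\bottomrule
	\end{tabular}
	\medskip
	\caption{The constant $C(m)$ for some small signatures.}
	\label{tab:values}
\end{table}

Summing over signatures gives a count that depends only on the topology.

\begin{introcor}[Non-positive curvature]\label{cor:total}
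	For $k\ge3$, the number of unlabelled non-orientable square-tiled surfaces with $k$ cross-caps, all angles at least $2\pi$, and at most $N$ squares, each weighted by $1/|\Aut|$, is asymptotic to
	\begin{equation}\label{eq:total}
		\frac{(2k-6)!\;\pi^{2k-6}}{2^{3k-8}\,(k-3)!\,k!\,(3k-6)!}\;N^{3k-6}(\log N)^k .
	\end{equation}
\end{introcor}

By drawing the midlines of the squares, one sees that \eqref{eq:total} also counts, up to homeomorphism, ordered pairs of transverse multicurves that have at most $N$ crossings and cut the surface into polygons with at least four sides.

\subsection{Random surfaces}
Cutting a square-tiled surface along the horizontal segments issuing from its labelled vertices leaves a union of flat annuli and flat M\"obius strips. There are at most $k$ strips, and for $p>0$ a typical surface attains this bound.

\begin{introthm}[M\"obius strips of a random surface]\label{thm:random}
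	Let $k\ge1$ and $p>0$. Choose a surface $X$ of signature $m$ with at most $N$ squares, with probability proportional to $1/|\Aut(X)|$. For $j<k$, the probability that $X$ has exactly $j$ horizontal M\"obius strips is $O((\log N)^{j-k})$. Conditionally on there being $k$ strips, with core lengths $c_1\ge\dots\ge c_k$, the vector
	\begin{equation}\label{eq:logvector}
		x_N(X)\coloneqq\Bigl(\frac{\log c_1}{\log N},\dots,\frac{\log c_k}{\log N}\Bigr)
	\end{equation}
	converges in law to the decreasing rearrangement of $k$ independent uniform variables on $[0,1]$.
\end{introthm}

This is a discrete counterpart of the theorem of Danthony and Nogueira \cite{DN90} that almost every measured foliation on a non-orientable surface has a closed one-sided leaf. In hyperbolic geometry, short one-sided geodesics are known to make the volume of the moduli space diverge logarithmically \cite{Nor08,Gen17,Sta23}, and the logarithms here arise in a similar way.

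The proofs start from the cylinder decomposition, as in \cite{Zor02,DGZZ21}, with M\"obius graphs in place of ribbon graphs. The main term comes from surfaces whose $k$ strips have core lengths of very different sizes. The key step is to show that, for the signatures in \eqref{eq:rec}, the shortest strip of such a surface is bounded by a single loop. Deleting this loop gives the recursion.

\section{M\"obius graphs and cylinder diagrams}
\label{sec:diagrams}

This section expresses $\Sq_m(N)$ as a finite sum of weighted lattice point counts, and determines the linear relations among the lengths that appear in them.

\subsection{Diagrams}
A \emph{M\"obius graph} \cite{MW03} is a finite graph thickened to a surface with boundary, in which the ribbons may be twisted. Its \emph{faces} are the boundary circles. Each edge has two \emph{sides}, and a vertex of valency $q$ has $q$ \emph{corners}. A \emph{flag} is an edge together with one of its ends and one of its sides. An isomorphism is a bijection of flags induced by a homeomorphism of thickened graphs, which may reverse the orientation, as in \cite{CGGO26}. We allow disconnected graphs and vertices of valency $1$ or $2$.

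\begin{definition}
	A \emph{diagram} $D$ of signature $m$ consists of:
	\begin{itemize}
		\item a M\"obius graph $\Gamma$ with vertices labelled $1,\dots,n$, of valencies $m_1+2,\dots,m_n+2$;
		\item a partition of the faces into pairs and singletons;
		\item for each pair, one of the two isotopy classes of homeomorphisms between its faces.
	\end{itemize}
	Let $X_D$ be the closed surface obtained by joining each pair with an annulus, according to the chosen class, and capping each singleton with a M\"obius strip. We require $X_D$ to be connected, and non-orientable if $k\ge1$.
\end{definition}

There are finitely many diagrams of a given signature. The edge set $E$ has $\frac12\sum_i(m_i+2)=d$ elements, so $\chi(X_D)=n-d=2-k$. We call the annuli and the strips \emph{cylinders}, and denote their numbers by $A$ and $M$, respectively. We will use two topological facts.
\begin{description}
	\item[D1] Any two cylinders are linked by a chain of cylinders in which consecutive ones lie on the two sides of an edge. This holds because $X_D$ minus its vertices is connected.
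	\item[D2] We have $M\le k$. If $M=k$, then the graph whose vertices are the components of $\Gamma$ and whose edges are the annuli is a tree. Indeed, the complement of the strips is connected, has Euler characteristic $2-k$, and has $M$ boundary circles. Hence $M\le k$, and in case of equality it is a sphere with holes, in which every annulus separates.
\end{description}

\subsection{Integral structure}
For $\ell\in\R^E$ and a face $F$, let $P_F(\ell)$ be the perimeter of $F$, that is, the sum of the lengths of its sides. For an annulus $a$ with faces $F_a^+$ and $F_a^-$, and a strip $j$ with face $F_j$, put
\begin{equation}
	\delta_a\coloneqq P_{F_a^+}-P_{F_a^-},
	\qquad
	w_a\coloneqq P_{F_a^+},
	\qquad
	w_j=c_j\coloneqq\tfrac12P_{F_j}.
\end{equation}
Let $V\subseteq\R^E$ be the common kernel of the $\delta_a$, and let $c=(c_j)_j\colon V\to\R^M$. Define
\begin{equation}
	V_0\coloneqq\ker c,
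	\qquad
	\cone\coloneqq V\cap\R_{\ge0}^E,
	\qquad
	\Lambda\coloneqq\{\ell\in V\cap\Z^E : c(\ell)\in\Z^M\},
	\qquad
	\Lambda^+\coloneqq\Lambda\cap\Z_{>0}^E .
\end{equation}
Thus $\Lambda$ is a lattice of full rank in $V$. We call $D$ \emph{realisable} if $V$ contains a point with all coordinates positive, or equivalently if $\Lambda^+\ne\varnothing$. Since every edge has two sides, summing over all cylinders $s$ gives
\begin{equation}\label{eq:total:length}
	\sum_s w_s(\ell)=\sum_{e\in E}\ell_e
	\qquad\text{for }\ell\in V.
\end{equation}

\begin{lemma}\label{lem:count}
	We have $\Sq_m(N)=\sum_D T_D(N)/|\Aut(D)|$, where $D$ runs over the realisable diagrams of signature $m$ and
	\begin{equation}\label{eq:TD}
		T_D(N)\coloneqq
		\sum_{\ell\in\Lambda^+}\;
		\sum_{\substack{h\in\Z_{>0}^{A+M}\\ \sum_s w_s(\ell)h_s\le N}}\;
		\prod_{\textup{annuli }a}w_a(\ell).
	\end{equation}
	The term $(\ell,h)$ counts surfaces with $\sum_s w_s(\ell)h_s$ squares whose horizontal M\"obius strips have core lengths $c_j(\ell)$.
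\end{lemma}

\begin{proof}
	Let $X$ have signature $m$. From each labelled vertex, follow each horizontal edge, going straight through the unlabelled vertices. This process is reversible and $X$ has finitely many edges, so the path ends at a labelled vertex. These paths form a graph $\Gamma$ with valencies $m_i+2$ and positive integer edge lengths $\ell$.

	Cut $X$ along $\Gamma$. Each piece is flat, has no cone points, and has non-empty horizontal geodesic boundary. It is therefore the quotient of $\R\times[0,h]$ by a translation $(x,y)\mapsto(x+w,y)$ or by a glide reflection $(x,y)\mapsto(x+w,h-y)$, with $w,h\in\Z_{>0}$. In the first case it is an annulus of circumference $w$. In the second it is a M\"obius strip with core length $w$ and boundary length $2w$. In both cases it contains $wh$ squares. Thus $X$ determines a diagram $D$, a point $\ell\in\Lambda^+$, and heights $h_s$.

	Conversely, fix $D$, $\ell$, and $h$. The gluing of an annulus $a$ is determined by the isometry between its two faces obtained by following vertical segments. This isometry lies in the prescribed isotopy class and preserves integer points, which leaves $w_a$ choices. In a strip, vertical segments join antipodal points of the boundary, so there is no choice.

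	Hence $T_D(N)$ counts surfaces together with an identification of their diagram with $D$. The group $\Aut(D)$ acts by changing the identification. The stabilisers are the groups $\Aut(X)$, because an automorphism of $X$ fixing a flag is the identity. The orbit-stabiliser theorem concludes the proof.
\end{proof}

\subsection{Linear relations}
The two cases of Theorem~\ref{thm:growth} come from the following lemma, which does not assume realisability.

\begin{lemma}\label{lem:rank}
	For every diagram, $A+M+\dim V_0=d+\epsilon(D)$ with $\epsilon(D)\in\{0,1\}$.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item If $p>0$, then $\epsilon(D)=0$ and $c(\Lambda)=\Z^M$.
		\item If $\epsilon(D)=1$, then $\sum_j\pm c_j=0$ on $V$ for some choice of signs.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $y$ assign to each face an element of $\R$ or of $\R/\Z$, with opposite values on the two faces of each annulus. If $F(e)$ and $F'(e)$ are the faces on the two sides of $e$, then for $\ell\in\Z^E$,
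	\begin{equation}\label{eq:relation}
		\sum_a y_{F_a^+}\delta_a(\ell)+\sum_j y_{F_j}P_{F_j}(\ell)
		=\sum_F y_FP_F(\ell)
		=\sum_{e\in E}\bigl(y_{F(e)}+y_{F'(e)}\bigr)\ell_e .
	\end{equation}
	This vanishes for all $\ell$ if and only if $y$ takes opposite values across every edge. Suppose that it does. By D1, $y$ is then determined by its value $y_0$ on one face, and all its values are $\pm y_0$. Its values at the successive corners of a vertex alternate in sign, so a vertex of odd valency forces $2y_0=0$.

	Take real coefficients. The space of relations among the $A+M$ forms $\delta_a$ and $c_j$ has dimension $\epsilon(D)\le1$, and their common kernel is $V_0$. This gives the dimension formula and (ii). It also gives $\epsilon(D)=0$ when $p>0$.

	Now let $p>0$ and take coefficients in $\R/\Z$. A character of $\Z^{A+M}$ that is trivial on the image of $(\delta_a,P_{F_j})\colon\Z^E\to\Z^{A+M}$ must have all coordinates $0$ or all coordinates $\frac12$. The image therefore contains every vector with even coordinate sum. In particular it contains $(0,2c)$ for all $c\in\Z^M$, so $c(\Lambda)=\Z^M$.
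\end{proof}

\begin{lemma}\label{lem:upper}
	If $\epsilon(D)=0$, then $T_D(N)=O\bigl(N^d(\log N)^M\bigr)$.
\end{lemma}

\begin{proof}
	For fixed $\ell$, there are at most $\prod_s(N/w_s)$ choices of $h$. The inner sum in \eqref{eq:TD} is thus at most $N^{A+M}/(c_1\cdots c_M)$. By \eqref{eq:total:length}, it vanishes unless all $\ell_e$ and all $c_j$ are at most $N$. Each fibre of $c$ contains $O(N^{\dim V_0})$ such lattice points. Summing $1/(c_1\cdots c_M)$ over $\{1,\dots,N\}^M$ gives the claim.
\end{proof}

\section{The lattice point asymptotics}
\label{sec:asymptotics}

We now extract the leading term of $\Sq_m(N)$ as a sum over diagrams. We first sum over all the parameters except the core lengths of the strips, and then sum over the core lengths, separately for $p>0$ and $p=0$.

It is convenient to work with Laplace transforms. We use the following case of the continuity theorem \cite[\S XIII.1, Theorem~2a]{Fel71}. For measures $\mu_N$ on $[0,\infty)$, a constant $\gamma\ge0$, and an integer $r\ge1$,
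\begin{equation}\label{eq:continuity}
	\int e^{-\tau x}\,d\mu_N(x)\longrightarrow\frac{\gamma}{\tau^r}\quad\text{for all }\tau>0
	\qquad\Longrightarrow\qquad
	\mu_N([0,1])\longrightarrow\frac{\gamma}{r!}.
\end{equation}

\subsection{Fixed core lengths}
Fix a realisable diagram $D$. Let $\varphi(w)\coloneqq w/(e^w-1)$, extended smoothly by $\varphi(0)=1$, and set
\begin{equation}
	\Phi(\ell)\coloneqq\prod_s\varphi\bigl(w_s(\ell)\bigr),
	\qquad
	v(D)\coloneqq\int_{\cone\cap V_0}\Phi(\ell)\,d\ell .
\end{equation}
Here $d\ell$ is the Lebesgue measure on $V_0$ for which $\Lambda_0\coloneqq\Lambda\cap V_0$ has covolume one. If $V_0=\{0\}$, it is the unit point mass.

Write $|\cdot|$ for the sum of the absolute values of the coordinates. Both $\varphi$ and $\varphi'$ are $O(e^{-w/2})$ on any half-line bounded below. By \eqref{eq:total:length}, it follows that
\begin{equation}\label{eq:decay}
	\Phi(\ell),\ \nabla\Phi(\ell)=O\bigl(e^{-|\ell|/2}\bigr)
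\end{equation}
on any subset of $V$ on which all coordinates are bounded below. In particular $v(D)$ is finite. It is positive if and only if $\cone\cap V_0$ spans $V_0$.

Let $E_0$ be the set of edges $e$ such that $\ell_e$ vanishes identically on $V_0$. For $e\in E_0$ we have $\ell_e=\lambda_e(c(\ell))$ on $V$, where $\lambda_e$ is a linear form on $c(V)$. This form is non-zero because $D$ is realisable. Put
\begin{equation}
	K_D\coloneqq\bigl\{c\in c(\Lambda)\cap\Z_{>0}^M : \lambda_e(c)>0\text{ for all }e\in E_0\bigr\}.
\end{equation}
When $M=0$, this set consists of the empty tuple. Finally, for $c\in\Z_{>0}^M$ and $t>0$, define
\begin{equation}
	Z_D(c;t)\coloneqq
	\sum_{\substack{\ell\in\Lambda^+\\ c(\ell)=c}}\;
	\sum_{h\in\Z_{>0}^{A+M}}
	e^{-t\sum_s w_s(\ell)h_s}\prod_{\text{annuli }a}w_a(\ell).
\end{equation}

\begin{lemma}\label{lem:fibre}
	The sum $Z_D(c;t)$ vanishes unless $c\in K_D$. For fixed $\tau>0$, and uniformly in $c\in K_D$ with all $c_j\le N$,
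	\begin{equation}\label{eq:fibre}
		Z_D\Bigl(c;\frac\tau N\Bigr)
		=\frac{(N/\tau)^{d+\epsilon(D)}}{c_1\cdots c_M}
		\left(v(D)+O\Bigl(\frac{1+|c|}{N}\Bigr)\right).
	\end{equation}
\end{lemma}

\begin{proof}
	The first claim follows from the definition of $K_D$. For the second, set $t=\tau/N$. Summing the geometric series in $h$ gives
	\begin{equation}\label{eq:geometric}
		Z_D(c;t)=\frac{t^{-A-M}}{c_1\cdots c_M}\sum_{\ell\in\Lambda^+,\ c(\ell)=c}\Phi(t\ell).
	\end{equation}
	Choose an additive section $\sigma\colon c(\Lambda)\to\Lambda$ of $c$, and put $x=t\sigma(c)$. Then $|x|=O(|c|/N)$, so $x$ stays bounded. Since $c\in K_D$, the points $t\ell$ in \eqref{eq:geometric} are exactly the points $x+z$ with $z\in t\Lambda_0$ and $x_e+z_e>0$ for all $e\notin E_0$.

	Tile $V_0$ by translates of a fundamental cell of $t\Lambda_0$, each of volume $t^{\dim V_0}$, and put $\eta=|x|+t$. We compare the term indexed by $z$ with the integral of $\Phi$ over the part of its cell that lies in $\cone$. The coordinates are uniformly bounded below on all cells contributing to the sum or the integral, so \eqref{eq:decay} applies. On the cell at $z$, the function $\Phi$ differs from $\Phi(x+z)$ by $O(\eta e^{-|z|/2})$. The positivity conditions in the sum and the integral agree, except on cells within distance $O(\eta)$ of a hyperplane $\{z_e=0\}\subset V_0$ with $e\notin E_0$. Both discrepancies integrate to $O(\eta)$. Hence the sum in \eqref{eq:geometric} is $t^{-\dim V_0}(v(D)+O(\eta))$, and Lemma~\ref{lem:rank} gives \eqref{eq:fibre}.
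\end{proof}

\subsection{Admissible diagrams}
Assume that $p>0$. By Lemmas~\ref{lem:rank} and~\ref{lem:upper}, only diagrams with $M=k$ can contribute to \eqref{eq:odd}. Given such a diagram and a numbering of its strips by $1,\dots,k$, put
\begin{equation}
	V_j\coloneqq\{\ell\in V : c_{j+1}(\ell)=\dots=c_k(\ell)=0\},
	\qquad 0\le j\le k.
\end{equation}
Since $c$ is surjective, each space in the chain $V_0\subset V_1\subset\dots\subset V_k=V$ is a hyperplane in the next.

\begin{definition}
	An \emph{admissible diagram} is a realisable diagram with $k$ strips, together with a numbering of the strips such that $\cone\cap V_j$ spans $V_j$ for every $0\le j\le k$. Its automorphisms are required to preserve the numbering.
\end{definition}

The next lemma identifies admissibility with the possibility of having $c_k\ll\dots\ll c_1\ll N$. The \emph{leading coefficient} of a non-zero linear form in $c_1,\dots,c_k$ is its non-zero coefficient of smallest index.

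\begin{lemma}\label{lem:admissible}
	A realisable diagram with $k$ numbered strips is admissible if and only if $v(D)>0$ and every $\lambda_e$, $e\in E_0$, has positive leading coefficient.
\end{lemma}

\begin{proof}
	Suppose that the diagram is admissible. The condition for $j=0$ gives $v(D)>0$. If the leading term of $\lambda_e$ is $\gamma c_j$, then $\ell_e=\gamma c_j$ on $V_j$. The cone $\cone\cap V_j$ spans $V_j$, so it contains a point with $c_j>0$. Hence $\gamma>0$.

	Conversely, $v(D)>0$ provides $z\in V_0$ with $z_e>0$ for all $e\notin E_0$. Choose $\ell\in V_j$ such that $c_1,\dots,c_j$ are positive and the ratios $c_i/c_{i+1}$, $i<j$, are large. For $e\in E_0$, the coordinate $\ell_e$ is either positive at this point or identically zero on $V_j$. After adding a large multiple of $z$ to $\ell$, all the remaining coordinates are positive. A neighbourhood of the resulting point in $V_j$ lies in $\cone$.
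\end{proof}

Let $\Delta\coloneqq\{1\ge x_1\ge\dots\ge x_k\ge0\}$, which has volume $1/k!$. For $U\subseteq\Delta$, let $\Sq_m(N;U)$ be the part of $\Sq_m(N)$ coming from surfaces with $k$ strips whose vector \eqref{eq:logvector} lies in $U$.

\begin{proposition}\label{prop:main}
	Let $p>0$ and $k\ge0$. For every $U\subseteq\Delta$ whose boundary has measure zero,
	\begin{equation}\label{eq:C:def}
		\frac{\Sq_m(N;U)}{N^d(\log N)^k}\longrightarrow\frac{C(m)\,\vol(U)}{d!},
		\qquad\text{where}\qquad
		C(m)\coloneqq\sum_{D\textup{ admissible}}\frac{v(D)}{|\Aut(D)|}.
	\end{equation}
	Consequently, $\Sq_m(N)/(N^d(\log N)^k)\to C(m)/(d!\,k!)$.
\end{proposition}

\begin{proof}
	For each surface $X$ with $k$ strips and $x_N(X)\in U$, place a mass $N^{-d}(\log N)^{-k}/|\Aut(X)|$ at the point $Q/N$, where $Q$ is the number of squares of $X$. Call the resulting measure $\mu_N$. The quotient in \eqref{eq:C:def} is $\mu_N([0,1])$. By Lemma~\ref{lem:count},
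	\begin{equation}
		\int e^{-\tau x}\,d\mu_N(x)
		=\frac1{N^d(\log N)^k}\sum_{D\,:\,M=k}\frac1{|\Aut(D)|}\sum_c Z_D\Bigl(c;\frac\tau N\Bigr).
	\end{equation}
	Here $D$ is realisable and not numbered, and $c$ runs over the points of $\{1,\dots,N\}^k$ whose sorted vector of normalised logarithms lies in $U$. For $k=0$, Lemma~\ref{lem:fibre} shows directly that the limit is $C(m)\vol(U)\tau^{-d}$.

	Let $k\ge1$ and insert \eqref{eq:fibre}. The error term is negligible, because
	\begin{equation}
		\sum_{c\in\{1,\dots,N\}^k}\frac{1+|c|}{N\,c_1\cdots c_k}=O\bigl((\log N)^{k-1}\bigr).
	\end{equation}
	It remains to sum $v(D)/(c_1\cdots c_k)$ over those $c$ that lie in $K_D$. To each numbering of the strips, associate the sector $\{c_i\ge Rc_{i+1}\text{ for all }i<k\}$. Fix $R>1$ so large that, in each sector, every $\lambda_e$ has the sign of its leading coefficient. A point lying in no sector has two coordinates within a factor $R$ of each other, so these points contribute $O((\log N)^{k-1})$.

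	Recall that $c(\Lambda)=\Z^k$. By Lemma~\ref{lem:admissible}, the sector of a non-admissible numbering contributes zero, while all positive integer points in the sector of an admissible numbering belong to $K_D$. The measure with masses $1/(q\log N)$ at the points $\log q/\log N$, $1\le q\le N$, converges weakly to the Lebesgue measure on $[0,1]$. Each admissible sector therefore contributes $(v(D)\vol(U)+o(1))(\log N)^k$.

	By the orbit-stabiliser theorem, the sum over diagrams and their admissible numberings is the sum in \eqref{eq:C:def}. So the Laplace transform tends to $C(m)\vol(U)\tau^{-d}$, and \eqref{eq:continuity} gives the first claim. For the second, take $U=\Delta$ and bound the diagrams with $M<k$ by Lemma~\ref{lem:upper}.
\end{proof}

The positivity of $C(m)$ will follow from the recursion in Section~\ref{sec:recursion}.

\subsection{Even signatures: a proof of Theorem~\ref{thm:growth}(ii)}
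Assume that $p=0$. By Lemma~\ref{lem:upper}, diagrams with $\epsilon(D)=0$ contribute $o(N^{d+1})$. Define
\begin{equation}\label{eq:C:even}
	C(m)\coloneqq\sum_{\substack{D\text{ realisable}\\ \epsilon(D)=1}}\frac{v(D)}{|\Aut(D)|}\sum_{c\in K_D}\frac1{c_1\cdots c_M}.
\end{equation}
We first check convergence. For $M=0$ the inner sum is $1$. Otherwise every $c\in K_D$ satisfies the relation $\sum_j\pm c_j=0$ of Lemma~\ref{lem:rank}. If the largest coordinate of $c$ is $r$, then some other coordinate is at least $r/M$, and it is determined by the remaining $M-1$ coordinates. The inner sum is thus bounded by a multiple of $\sum_{r\ge1}(1+\log r)^{M-2}r^{-2}$, which is finite.

By Lemma~\ref{lem:fibre} and dominated convergence,
\begin{equation}
	\frac1{N^{d+1}}\sum_{\substack{D\text{ realisable}\\ \epsilon(D)=1}}\frac1{|\Aut(D)|}\sum_{c\in\{1,\dots,N\}^M}Z_D\Bigl(c;\frac\tau N\Bigr)
	\longrightarrow\frac{C(m)}{\tau^{d+1}}.
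\end{equation}
A surface with at most $N$ squares has all $c_j\le N$, so \eqref{eq:continuity} gives $\Sq_m(N)/N^{d+1}\to C(m)/(d+1)!$.

To prove that the limit is positive, we exhibit one diagram with $T_D(N)$ at least of order $N^{d+1}$. At the vertex $i$, draw a planar rose with $\frac{m_i}2+1$ petals. Its faces are the petals and one outer face. For $i<n$, join the outer face of rose $i$ to a petal of rose $i+1$ by an annulus. Cap the remaining $\frac12\sum_i m_i+2=k$ faces with strips, and give length $2$ to every capped petal. The equations $\delta_a=0$ then successively determine the other lengths, which are positive and even. This defines a point of $\Lambda^+$. The diagram has $n-1+k=d+1$ cylinders, so for this single point the number of choices of $h$ in \eqref{eq:TD} is already of order $N^{d+1}$. \qed

\section{The cross-cap recursion}
\label{sec:recursion}

Throughout this section $p>0$, and $C(m)$ is defined by \eqref{eq:C:def}. We prove Theorem~\ref{thm:rec} in three steps:
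\begin{enumerate}
	\item Show that the last strip of an admissible diagram is bounded by a single loop.
	\item Delete this loop and count the ways of putting it back.
	\item Compute the initial conditions and solve the recursion.
\end{enumerate}
The second step is organised like the edge removal for integral M\"obius graphs in \cite[\S3.2]{CGGO26}, where the reattachments are also counted with the orbit-stabiliser theorem.

\subsection{The last strip}
A \emph{monogon} is a face with a single side. The edge bounding a monogon is a loop whose two ends are adjacent at its vertex. If both sides of an edge are monogons, then the two ends are adjacent on both sides, and the vertex has valency $2$.

\begin{lemma}\label{lem:monogon}
	Suppose that $k\ge1$, no entry of $m$ is zero, and $m\ne(-1,-1)$. In an admissible diagram of signature $m$, the face of strip $k$ is a monogon. Moreover, some point of $\cone\cap V_{k-1}$ is positive on all edges other than the loop bounding this monogon.
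\end{lemma}

\begin{proof}
	Let $S$ be the set of edges whose length vanishes identically on $V_{k-1}$. Since $\cone\cap V_{k-1}$ spans $V_{k-1}$, it contains a point $\ell^0$ that is positive on all edges outside $S$. Call a cylinder $s$, and its faces, \emph{short} if $w_s(\ell^0)=0$. All edges along a short face belong to $S$. Strip $k$ is short, so $S\ne\varnothing$. No other strip is short, because $c_j$ does not vanish identically on $V_{k-1}$ for $j<k$. Let $r$ be the number of short annuli. We claim that
	\begin{equation}\label{eq:S}
		|S|=r+1.
	\end{equation}

	On $V$, each $\ell_e$ with $e\in S$ is a non-zero multiple of $c_k$. Hence the linear forms in $(\ell_e)_{e\in S}$ that vanish on $V$ make up a space $W$ of dimension $|S|-1$. The forms $\delta_a$ are a basis of the annihilator of $V$, by Lemma~\ref{lem:rank}. Those indexed by short annuli lie in $W$. To prove \eqref{eq:S}, we must show that $\sum_a y_a\delta_a\in W$ forces $y_a=0$ whenever $a$ is not short.

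	Set $y_{F_a^\pm}=\pm y_a$, and $y_F=0$ on the faces of strips. By \eqref{eq:relation}, $y_{F(e)}+y_{F'(e)}=0$ for every $e\notin S$. Since $\ell^0$ vanishes on $S$, each component $\Gamma'$ of $\Gamma$ satisfies
	\begin{equation}\label{eq:balance}
		\sum_{\text{faces }F\text{ of }\Gamma'}y_FP_F(\ell^0)
		=\sum_{\text{edges }e\text{ of }\Gamma'}\bigl(y_{F(e)}+y_{F'(e)}\bigr)\ell^0_e=0 .
	\end{equation}
	By D2, the annuli with $y_aw_a(\ell^0)\ne0$ are the edges of a forest. If there were any, this forest would have a leaf $\Gamma'$. The left-hand side of \eqref{eq:balance} would then have exactly one non-zero term, which is impossible. This proves \eqref{eq:S}.

	Next we count sides. There are $2r+1$ short faces. No vertex has valency $2$, so each edge bounds at most one monogon, and at most $r+1$ short faces are monogons. The short faces therefore have at least $2(2r+1)-(r+1)=3r+1$ sides in total. These are among the $2r+2$ sides of the edges in $S$, so $r\le1$.

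	Observe that if every side of every edge in $S$ lies on a short face, then all cylinders are short by D1, and $S=E$. If $r=1$, the estimates above are equalities. Then $S=E$ and both edges are loops, so all valencies are even, contrary to $p>0$. Hence $r=0$ and $S=\{e\}$. If both sides of $e$ lay on the face of strip $k$, we would have $E=\{e\}$, and $p>0$ would force $m=(-1,-1)$. So this face is a monogon bounded by $e$, and $\ell^0$ is the required point.
\end{proof}

\subsection{Removing a cross-cap}
We prove \eqref{eq:rec}. Let $m$ be as in Lemma~\ref{lem:monogon}, and write $m^{(i)}$ for $m$ with $m_i$ replaced by $m_i-2$.

Let $D$ be admissible of signature $m$. Let $e$ be the loop bounding strip $k$, and $i$ its vertex. This vertex has valency at least $3$, so $m_i\ge1$. Delete $e$ and strip $k$. The face on the other side of $e$ is not a monogon, so it persists, and the effect on $X_D$ is to replace a M\"obius strip by a disc. We obtain a diagram $D'$ of signature $m^{(i)}$ with $k-1$ numbered strips. The position of $e$ marks one of the $m_i$ corners of $D'$ at the vertex $i$.

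Since $\ell_e=2c_k$, the space, cone, and lattice of $D'$ are $V_{k-1}$, $\cone\cap V_{k-1}$, and $\Lambda\cap V_{k-1}$. The function $\Phi$ of $D'$ is the restriction of that of $D$, because $\varphi(0)=1$. By Lemma~\ref{lem:monogon}, $D'$ is realisable. It follows that $D'$ is admissible and $v(D')=v(D)$.

Conversely, take an admissible diagram $D'$ of signature $m^{(i)}$ and a corner at the vertex $i$. There is a unique way to insert in this corner a loop $e$ bounding a monogon. Cap the monogon with a strip, numbered $k$, and call the result $D$. Its subspace $V_{k-1}$ is again the space of $D'$, so it contains a point that is positive on all edges except $e$. By Lemma~\ref{lem:rank}(i), $V$ contains a vector with $c_k>0$. Adding a small positive multiple of this vector gives a point with all coordinates positive. Thus $D$ is realisable and $\cone$ spans $V$. The conditions for $j<k$ are inherited from $D'$, so $D$ is admissible.

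These constructions are inverse to each other. They identify $\Aut(D)$ with the stabiliser of the marked corner in $\Aut(D')$; an automorphism that reflects the corner extends by reversing the loop. By the orbit-stabiliser theorem, the diagrams $D$ arising from a given pair $(i,D')$ satisfy
\begin{equation}
	\sum_D\frac{v(D)}{|\Aut(D)|}=m_i\,\frac{v(D')}{|\Aut(D')|}.
\end{equation}
Summing over $i$ and $D'$ gives \eqref{eq:rec}.

\subsection{Initial conditions and closed formulas}
A surface of signature $m$ with $Q$ squares has $2Q$ edges, hence $Q+2-k$ vertices. Of these, $Q-d$ are unlabelled. Labelling one of them gives
\begin{equation}
	\Sq_{(m,0)}(N)=\sum_{Q\le N}(Q-d)\bigl(\Sq_m(Q)-\Sq_m(Q-1)\bigr)=(N-d)\,\Sq_m(N)-\sum_{Q<N}\Sq_m(Q).
\end{equation}
By Proposition~\ref{prop:main}, the leading coefficient of $\Sq_{(m,0)}$ is therefore $\frac d{d+1}$ times that of $\Sq_m$. This is \eqref{eq:mark}.

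For $m=(-1,-1)$, the only diagram is a segment whose face is capped by a strip. It is admissible, with $V_0=\{0\}$ and two automorphisms, so $C(-1,-1)=\frac12$.

For $k=0$ we use the theorem of Athreya, Eskin, and Zorich \cite{AEZ16}, in the form stated in \cite[\S2.2]{DGZZ20}. The number of oriented square-tiled spheres with labelled vertices of orders $m_1,\dots,m_n$ and at most $2N$ squares is asymptotic to
\begin{equation}
	\frac{N^d}{2d}\cdot2\pi^2\prod_{i=1}^n f(m_i),
	\qquad
	f(j)\coloneqq
	\begin{cases}
		u(j)\,\pi^{j+1} & j\text{ odd},\\
		2u(j)\,\pi^{j} & j\text{ even}.
	\end{cases}
\end{equation}
Our count is half of the oriented one. Here $d=n-2$ and $\sum_i m_i=-4$, so
\begin{equation}
	C(m)=\frac{d!}{2}\cdot\frac{2\pi^2}{2d\cdot2^d}\cdot2^{n-p}\pi^{p-4}\prod_i u(m_i)
	=2^{1-p}\pi^{p-2}(n-3)!\prod_i u(m_i).
\end{equation}
This proves \eqref{eq:init}.

Both \eqref{eq:rec} and \eqref{eq:mark} lower $d$ by one and preserve $p$. One of them applies to every signature not covered by \eqref{eq:init}. The sum in \eqref{eq:rec} is never empty, since the only signature with $k\ge1$ and all entries equal to $-1$ is $(-1,-1)$. By induction on $d$, these relations determine $C(m)$ and show that it is a positive rational multiple of $\pi^{p-2}$.

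It remains to check the closed formulas. For $j\ge1$ we have $j\,u(j-2)=(j+1)u(j)$. If all $m_i$ are odd, the right-hand side of \eqref{eq:closed} satisfies \eqref{eq:rec} because
\begin{equation}
	\sum_{i\,:\,m_i\ge1}(m_i+1)=2\Bigl(k-2+\frac n2\Bigr).
\end{equation}
It also takes the values \eqref{eq:init}, and no zero entry ever appears in the recursion. This proves \eqref{eq:closed}. If $p=2$ and no entry is zero, then
\begin{equation}
	\sum_{m_i\text{ odd}}(m_i+1)+\sum_{m_i\text{ even}}(m_i+2)=2(d-1),
\end{equation}
so the right-hand side of \eqref{eq:closed:two} satisfies \eqref{eq:rec}. It also satisfies \eqref{eq:mark} and equals $\frac12$ at $(-1,-1)$. Since $k=0$ requires $p\ge4$, this proves \eqref{eq:closed:two} and completes the proof of Theorem~\ref{thm:rec}. \qed

\subsection{Conclusion of the proofs}
Theorem~\ref{thm:growth}(i) follows from Proposition~\ref{prop:main} and the positivity just proved. For Theorem~\ref{thm:random}, divide the bound of Lemma~\ref{lem:upper} by \eqref{eq:odd} to obtain the first claim. For the second, Proposition~\ref{prop:main} gives $\Sq_m(N;U)/\Sq_m(N;\Delta)\to k!\,\vol(U)$. Thus $x_N(X)$ converges to the uniform law on $\Delta$, which is the stated law.

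For Corollary~\ref{cor:total}, we sum over the finitely many unordered signatures with positive entries, dividing each count by the number of labellings. The signature $(1,\dots,1)$ has $n=2k-4$ and $d=3k-6$. Every other signature with $p>0$ has smaller $d$. Those with $p=0$ have $n\le k-2$, hence $d+1\le2k-3\le3k-6$, and carry no logarithm. The total is therefore asymptotic to $\Sq_{(1,\dots,1)}(N)/(2k-4)!$. Substituting \eqref{eq:closed}, with $u(1)=\frac12$, gives \eqref{eq:total}. \qed

\appendix

\section{Small signatures}

The following direct computations illustrate the normalisations. They are not used in the proofs.

\subsection*{Projective plane}
For $m=(-1,-1)$, a surface is a strip with its boundary folded onto a segment. Hence $\Sq_m(N)=\frac12\#\{(c,h)\in\Z_{>0}^2 : ch\le N\}\sim\frac12N\log N$.

\subsection*{Klein bottle}
For $m=(1,-1)$, the only diagram with two strips is a planar loop with one leg, and it has two automorphisms. The two core lengths are arbitrary integers $c_1>c_2>0$. This diagram contributes
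\begin{equation}
	\frac12\,\#\{c_1>c_2>0,\ h_1,h_2>0 : c_1h_1+c_2h_2\le N\}\sim\frac18N^2(\log N)^2,
\end{equation}
in agreement with $C(1,-1)=\frac12$.

For $m=(0)$, two diagrams have $\epsilon(D)=1$. Each is an untwisted loop and has four automorphisms. In the first, the two faces are joined by an annulus, and $v(D)=\int_0^\infty\varphi(w)\,dw=\pi^2/6$. In the second, both faces are capped by strips, $v(D)=1$, and the inner sum in \eqref{eq:C:even} is $\sum_{c\ge1}c^{-2}$. Hence $C(0)=\pi^2/12$.

\subsection*{Four cross-caps}
The weighted number of integral M\"obius graphs on a pair of pants, with all valencies at least $3$ and given labelled perimeters, is $\frac12$ if the perimeters have even sum and $0$ otherwise \cite[Appendix~B]{CGGO26}. Join two such graphs by an annulus of circumference $w$, and cap the other four faces with strips. Then $w$ must be even. There are $3$ ways to split four labelled strips into two pairs, and $2w$ ways to glue the annulus. The Laplace transform of the count of these surfaces is
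\begin{equation}
	\frac3{4!}\cdot\frac14\sum_{w\in2\Z_{>0}}\frac{2w}{e^{tw}-1}
	\Biggl(\sum_{c\ge1}\frac1{e^{tc}-1}\Biggr)^4
	\sim\frac{\pi^2}{192}\,\frac{(\log t)^4}{t^6}
	\qquad\text{as }t\to0^+.
\end{equation}
By Karamata's Tauberian theorem \cite[\S XIII.5]{Fel71}, their number is asymptotic to $\pi^2N^6(\log N)^4/138240$. This is exactly \eqref{eq:total} for $k=4$.

\end{document}
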